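\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Optimal Value Sharing in Uncertain Collaborative Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study players who divide their effort among projects, each of which produces a monotone submodular value and shares it among its own participants. Bachrach, Syrgkanis and Vojnovi\'c proved that rules paying at least the marginal contribution secure half of the optimal value at equilibrium, even when abilities and budgets are private. We give a local, anonymous and exactly budget-balanced rule with nonnegative shares that secures $5/8$ of the optimum in the same model, at all Bayes-Nash and coarse correlated equilibria. The constant $5/8$ is optimal: no budget-balanced local rule does better when effort may be indivisible, and with divisible effort none does better unless it reacts to differences in quality that have no effect on value. If part of the value may be withheld, or if all projects have equally many participants, the optimal constant is $1-1/e$.
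\end{abstract}

\section{Introduction}

A question on an online forum, a research paper and a piece of open source software all create value out of the contributions of several people. Each contributor has limited time and other projects to spend it on, and will go where his own reward is largest. The rule by which a project divides its value therefore determines how much value the whole system creates.

Bachrach, Syrgkanis and Vojnovi\'c \cite{BSV} modeled this situation with private abilities and budgets, and with \emph{local} rules, which see only the project whose value is being divided. Their main theorem states that if every participant receives at least his marginal contribution, then every equilibrium attains half of the optimal welfare. They also showed that one half is tight for proportional sharing. This leaves open how well the \emph{best} local rule performs.

In our main result we show that a local rule can attain $5/8$ of the optimum, with no additional assumption on values, abilities or beliefs, and without adding or discarding any value. The rule pays each participant a weighted average of his marginal contributions to coalitions of all sizes. It then balances the budget through rebates that the recipient cannot influence, and which go to idle participants as well.

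\medskip\noindent
\textbf{Our Results.} The positive results below hold for all monotone submodular value functions and arbitrary sets of feasible submissions. They apply to Bayes-Nash equilibria with independent types and to coarse correlated equilibria under complete information.

\textbf{1. A Budget-Balanced Rule with Guarantee $5/8$.} We construct a rule under which the game is universally $(5/6,1/3)$-smooth (Theorem~\ref{thm:main}). This lowers the price of anarchy from $2$ to $8/5$. The game has an exact potential, so pure equilibria exist under the usual continuity assumptions.

\textbf{2. A Matching Bound.} No budget-balanced local rule, anonymous or not, guarantees more than $5/8$, even at pure equilibria of games with at most three participants per project (Theorem~\ref{thm:lower}). This holds for all rules when effort is indivisible. With the divisible effort of \cite{BSV} it holds for all rules that treat two qualities alike whenever the value function does, as ours does. Rules that pay nothing to idle participants cannot exceed $1/2$.

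\textbf{3. Withheld Value and Uniform Participation.} The best guarantee rises to $1-1/e$ if a project may retain part of its value. It is also $1-1/e$ under exact budget balance if all projects have the same number of participants (Theorem~\ref{thm:exp}).

\medskip\noindent
\textbf{Applications.} In co-authorship, the credit for a paper stays within a given team, and teams differ in size. This is the setting of the constant $5/8$. With two authors, our rule gives each of them half of the credit, plus one third of the amount by which his stand-alone value exceeds that of his co-author. On a forum where every member may answer every question, all projects have the same participants, and $1-1/e$ is attainable.

\medskip\noindent
\textbf{Related Work.} The bound of one half originates in Vetta's valid utility games \cite{Vetta}. Its extension to incomplete information in \cite{BSV} uses the smoothness framework \cite{R09,R12,Syr}. Fujii \cite{Fujii} extended it to equilibria with mediators, and showed that under private types even the best strategy profile may attain only $1-1/e$ of the optimum. As far as we know, one half was the best guarantee known for a budget-balanced local rule.

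Better constants are known without budget balance, for values that depend only on the \emph{number} of players who choose a resource. Gairing \cite{Gairing} obtained the optimal $1-1/e$ for covering games, and Chandan, Paccagnan and Marden \cite{CPM} obtained it for all concave functions of that number. Singh and Brown \cite{SB} study such games under restricted observation. Anagnostides et al.\ \cite{Comp} consider a different problem, in which a fixed budget is paid to agents with private costs. In optimization, Filmus and Ward \cite{FW} reached $1-1/e$ for general submodular functions by local search on a potential that weights random subsets exponentially. Our Lemma~\ref{lem:dev} is a version of their argument with free weights, and Theorem~\ref{thm:exp}(i) is essentially a transfer of their potential to games. Our main contribution is to determine the cost of exact budget balance.

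Marden and Wierman \cite{MW} showed that local budget-balanced utilities cannot ensure that the optimum is an equilibrium; Theorem~\ref{thm:lower}(ii) is in the spirit of their result. Gopalakrishnan, Marden and Wierman \cite{GMW} showed that the budget-balanced rules that always admit pure equilibria are generalized weighted Shapley values. In both papers only the users of a resource are paid, so neither covers our rule.

Averages of marginal contributions of the kind we use are semivalues \cite{DNW}. Rebates that do not depend on the recipient's action come from Groves and redistribution mechanisms \cite{Groves,Cavallo}. The linear part of our rule is a linear, efficient and symmetric value, a family studied in \cite{RVZ}. Our impossibility proof uses linear programming duality, as is common in price of anarchy analysis \cite{Bilo}.

\section{Collaboration Model}

We use the model of \cite{BSV}. There are finite sets $N$ of players and $M$ of projects. Project $j$ has a fixed set $N_j$ of participants, and $M_i$ is the set of projects of player $i$. A participant who submits quality $0$ is \emph{idle}.

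\paragraph{Player Abilities.} Player $i$ has a type $t_i$ and submits a vector of qualities $q_i=(q_i^j)_{j\in M_i}$ from a feasible set $\Q_i(t_i)\subseteq\R_+^{M_i}$. In \cite{BSV} effort is \emph{divisible}: the player splits a budget $B_i$ among his projects, and each quality is an increasing concave function of the effort spent on it. We say that effort is \emph{indivisible} if the player instead selects a set of projects whose total cost is within his budget, submits quality $1$ to these, and submits $0$ elsewhere. Our positive results allow any feasible sets.

\paragraph{Project Value Functions.} Project $j$ produces the value $v_j(q^j)$, where $q^j=(q_i^j)_{i\in N_j}$. The function $v=v_j$ is nondecreasing, has $v(0)=0$, and satisfies
\begin{equation}\label{eq:sub}
v(w\vee z)-v(z)\le v(w\vee y)-v(y)\qquad\text{whenever } z\ge y,
\end{equation}
where $\vee$ and $\wedge$ denote coordinate-wise maximum and minimum.\footnote{A positive $v(0)$ can be split equally among the participants without weakening any guarantee.} For nondecreasing functions, \eqref{eq:sub} is equivalent to $v(x\vee y)+v(x\wedge y)\le v(x)+v(y)$. Continuity is not assumed.

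\paragraph{Local Value Sharing.} A \emph{local rule} assigns to every set of participants and every value function $v$ nonnegative shares $u_i(x)$ with $\sum_i u_i(x)\le v(x)$ for all quality profiles $x$. The rule is \emph{budget-balanced} if equality always holds, as \cite{BSV} requires. A player's utility is the sum of his shares.

Two qualities $z,z'$ of participant $i$ are \emph{interchangeable} if $v(z,x_{-i})=v(z',x_{-i})$ for all $x_{-i}$. A rule is \emph{value-based} if replacing a quality by an interchangeable one never changes any share. Equal sharing, the Shapley value and sharing in proportion to marginal contributions are all value-based.

\paragraph{Equilibria and Efficiency.} The total value is $V(q)=\sum_j v_j(q^j)$. Under budget balance it equals the social welfare. We write $\opt(t)$ for its maximum under the type profile $t$, and assume as usual that $\E[\opt(t)]$ is finite and that a maximizer $o(t)$ can be chosen measurably. A rule \emph{guarantees} $\rho$ if $\E[V(q)]\ge\rho\,\E[\opt(t)]$ at every mixed Bayes-Nash equilibrium with independent types, and at every coarse correlated equilibrium with commonly known types.

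\section{An Optimally Efficient Sharing Rule}\label{sec:rule}

\paragraph{Smoothness.} Call a rule \emph{$(\lambda,\mu)$-smooth on a project} with value function $v$ if, for all quality profiles $o$ and $q$ of that project,
\begin{equation}\label{eq:smooth}
\sum_i\bigl[u_i(o_i,q_{-i})-u_i(q)\bigr]\ \ge\ \lambda\, v(o)-(1+\mu)\,v(q).
\end{equation}
For a budget-balanced rule, summing \eqref{eq:smooth} over the projects gives universal $(\lambda,\mu)$-smoothness in the sense of \cite{R12,Syr}. We repeat the standard extension argument, since Section~\ref{sec:exp} needs it without budget balance.

\begin{lemma}[\cite{R09,R12,Syr}]\label{lem:ext}
A rule that is $(\lambda,\mu)$-smooth on every project guarantees $\lambda/(1+\mu)$.
\end{lemma}
\begin{proof}
Let $q$ be the random equilibrium profile, and let $t'$ be an independent copy of the type profile. Player $i$ can privately sample $t'_{-i}$ and submit $o_i(t_i,t'_{-i})$, which is feasible for him. Since $t_i$ is independent of $q_{-i}$, the resulting profile is distributed as $(o_i(t'),q_{-i})$. Under complete information this is simply a fixed deviation. No player gains in expectation. Summing over the players and applying \eqref{eq:smooth} to each project gives $0\ge\lambda\E[V(o(t'))]-(1+\mu)\E[V(q)]$.
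\qed\end{proof}

\begin{theorem}\label{thm:main}
There is a budget-balanced, anonymous and value-based local rule that is $(5/6,1/3)$-smooth on every project.
\end{theorem}

\begin{corollary}\label{cor:main}
Under this rule, every mixed Bayes-Nash equilibrium and every coarse correlated equilibrium attains at least $5/8$ of the expected optimal social welfare.
\end{corollary}

For the rest of this section we fix one project, with participants $[n]=\{1,\dots,n\}$ and value function $v$.

\subsection{Marginal Contributions to Random Coalitions}

Let $x_S$ be the profile $x$ with all coordinates outside $S$ set to zero, and let $e_i$ be the $i$-th unit vector. For $0\le s\le n$ and $1\le r\le n$ define
\begin{gather*}
V_s(x)=\avg_{|S|=s}v(x_S),\qquad D_r(x)=V_r(x)-V_{r-1}(x),\\
m_{i,r}(x)=\avg_{S\not\ni i,\ |S|=r-1}\bigl[v(x_{S+i})-v(x_S)\bigr].
\end{gather*}
By \eqref{eq:sub}, the nonnegative quantity $m_{i,r}$ is nonincreasing in $r$. Its average over $i$ is $D_r$. Hence
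\begin{equation}\label{eq:D}
D_1\ge\dots\ge D_n\ge0,\qquad \sum_{r=1}^nD_r(x)=v(x).
\end{equation}
Let $V_s^{-i}$ and $D_r^{-i}$, for $s,r\le n-1$, be the same quantities for the project with player $i$ removed. They do not depend on $x_i$, and $D_r^{-i}$ is again nonnegative and nonincreasing in $r$. The average of $D_r^{-i}$ over $i$ is $D_r$.

We will repeatedly use summation by parts in the following form.
\begin{equation}\label{eq:abel}
\text{If } d_1\ge d_2\ge\dots\ge0 \text{ and } \sum_{r\le k}c_r\le Ck \text{ for all } k,\text{ then } \sum_r c_rd_r\le C\sum_r d_r .
\end{equation}

\begin{lemma}\label{lem:dev}
Let $y_0,\dots,y_n\ge0$, and put $Y_r=\sum_{s\ge r}y_s$. Suppose that $W_r\ge(n-r+1)y_{r-1}+ry_r$ for $1\le r\le n$, and let $\phi_i=\frac1n\sum_rW_r\,m_{i,r}$. Then for all $o$ and $q$,
\[
\sum_i\bigl[\phi_i(o_i,q_{-i})-\phi_i(q)\bigr]\ \ge\ Y_0\,v(o)-\sum_{r=1}^n(W_r+Y_r)D_r(q).
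\]
\end{lemma}
\begin{proof}
For any coalition $S$, monotonicity and \eqref{eq:sub} give
\[
v(o)-v(q_S)\le v(o\vee q_S)-v(q_S)\le\sum_i\bigl[v(o_ie_i\vee q_{S-i})-v(q_{S-i})\bigr].
\]
Average this over all $S$ of size $s$. With probability $(n-s)/n$ we have $i\notin S$, and $S-i$ is then a uniform $s$-subset of the other players. Otherwise it is a uniform $(s-1)$-subset. Writing $A_r=\frac1n\sum_im_{i,r}(o_i,q_{-i})\ge0$ and $A_0=A_{n+1}=0$, we obtain
\[
v(o)-V_s(q)\le(n-s)A_{s+1}+sA_s .
\]
Multiplying by $y_s$ and summing over $s$ gives
\[
Y_0\,v(o)-\sum_rY_rD_r(q)\le\sum_rW_rA_r=\sum_i\phi_i(o_i,q_{-i}).
\]
Finally, subtract $\sum_i\phi_i(q)=\sum_rW_rD_r(q)$.
\qed\end{proof}

\subsection{Balancing the Budget}

The payments $\phi_i$ add up to $\sum_rW_rD_r$. This equals $W_nv$ plus terms each of which omits some player. Any such term can be canceled by a transfer to the omitted player, which does not affect his incentives. So if $W_n=1$, the budget can be balanced for free.

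For $5\le n\le9$ our proof needs a slightly larger top weight, $W_n=1+\kappa$. To cancel the excess $\kappa v$, we approximate $v$ by functions that each omit a player. The choice $V_{n-1}+D_{n-1}$ overestimates $v$ by up to $D_{n-1}$, which is too much for our purpose. The next lemma exploits the fact that a player's qualities are totally ordered. It is proved in Appendix~\ref{app:estimate}.

\begin{lemma}\label{lem:estimate}
For $n\ge3$ there are functions $G_i(x_{-i})$ such that the error $R(x)=\frac1n\sum_iG_i(x_{-i})-v(x)$ satisfies
\[
0\le R(x)\le\tfrac35D_{n-2}(x),\qquad\text{and}\qquad G_i\le V^{-i}_{n-3}+5D^{-i}_{n-2}.
\]
\end{lemma}

The weights are supplied by the following lemma, proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
For every $n\ge1$ there are $y_0,\dots,y_n\ge0$ and $\kappa\ge0$, with $\kappa=0$ unless $5\le n\le9$, such that
\begin{equation}\label{eq:w1}
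\sum_sy_s=\tfrac56,\qquad y_{n-1}+ny_n\le1+\kappa,\qquad y_n+\kappa\le\tfrac13,
\end{equation}
and such that for $1\le k\le n-1$,
\begin{align}
P_k&:=ky_k+\sum_{s<k}(n-k+s)y_s+\tfrac35\kappa\,\one[k\ge n-2]\ \le\ k/2,\label{eq:w2}\\
L_k&:=ky_k+n\sum_{s<k}y_s+4\kappa\,\one[k\ge n-2]\ \le\ k.\label{eq:w3}
\end{align}
\end{lemma}

\paragraph{The Rule.} Take these weights, and set $W_r=(n-r+1)y_{r-1}+ry_r$ for $r<n$ and $W_n=1+\kappa$. The share of player $i$ is
\begin{equation}\label{eq:rule}
u_i(x)=\phi_i(x)+\frac{\kappa}{n}R(x)+\frac1n h_i(x_{-i}),\qquad
h_i=\sum_{r<n}(W_n-W_r)D_r^{-i}-\kappa G_i .
\end{equation}
All terms containing $\kappa$ are omitted when $\kappa=0$.

\begin{proof}[of Theorem~\ref{thm:main}]
Collecting the coefficients of each $y_s$ gives, for $k<n$,
\begin{equation}\label{eq:sums}
\sum_{r\le k}W_r=ky_k+n\sum_{s<k}y_s,\qquad \sum_{r\le k}Y_r=\tfrac56k-\sum_{s<k}(k-s)y_s .
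\end{equation}

\emph{Budget balance.} The average of the $G_i$ is $R+v$. Hence, by \eqref{eq:D},
\[
\sum_iu_i=\sum_{r\le n}W_rD_r+\kappa R+\sum_{r<n}(W_n-W_r)D_r-\kappa(R+v)=W_nv-\kappa v=v .
\]

\emph{Nonnegativity.} The terms $\phi_i$ and $R$ are nonnegative. The bound on $G_i$, together with $V_{n-3}^{-i}=\sum_{r\le n-3}D_r^{-i}$, gives
\[
h_i\ \ge\ \sum_{r<n}(1-W_r)D_r^{-i}-4\kappa D^{-i}_{n-2}.
\]
By \eqref{eq:sums}, the partial sums of the sequence $W_r+4\kappa\one[r=n-2]$ are the numbers $L_k\le k$. So \eqref{eq:abel} with $C=1$ shows that $h_i\ge0$.

\emph{Smoothness.} A deviation of player $i$ does not change $h_i$. It lowers $R$ by at most $R(q)\le\frac35D_{n-2}(q)$, because $R\ge0$ everywhere. Lemma~\ref{lem:dev} applies by \eqref{eq:w1}, and yields
\[
\sum_i\bigl[u_i(o_i,q_{-i})-u_i(q)\bigr]\ge\tfrac56v(o)-\sum_rc_rD_r(q),
\]
where $c_r=W_r+Y_r+\tfrac35\kappa\one[r=n-2]$. For $k<n$, \eqref{eq:sums} and \eqref{eq:w2} give $\sum_{r\le k}c_r=\frac56k+P_k\le\frac43k$. Moreover $c_n=1+\kappa+y_n\le\frac43$, so the same bound holds for $k=n$. By \eqref{eq:D} and \eqref{eq:abel} we conclude that $\sum_rc_rD_r(q)\le\frac43v(q)$. This is \eqref{eq:smooth} with $\lambda=5/6$ and $\mu=1/3$.

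The construction is symmetric in the players, so the rule is anonymous. Appendix~\ref{app:regular} shows that it is measurable and value-based.
\qed\end{proof}

\begin{example}
For $n=2$ the weights of Appendix~\ref{app:weights} give $(W_1,W_2)=(2/3,1)$, and
\[
u_1(x)=\tfrac12v(x_1,x_2)+\tfrac13\bigl(v(x_1,0)-v(0,x_2)\bigr).
\]
For $n=3$ they give $(W_1,W_2,W_3)=(1/2,1,1)$. In both cases a sole contributor keeps $5/6$ of the value, and the idle participants share the rest. In particular, the rule does not have the marginal contribution property.
\qed\end{example}

\begin{proposition}\label{prop:potential}
The complete information game induced by \eqref{eq:rule} has an exact potential. It has a pure Nash equilibrium if the feasible sets are finite, or if they are compact and the value functions are continuous.
\end{proposition}
\begin{proof}
We have $V_r(x)-V_r(0,x_{-i})=\frac rn m_{i,r}(x)$. Hence $\Phi=\sum_r\frac{W_r}{r}V_r+\frac\kappa nR$ differs from $u_i$ by a function of $x_{-i}$ alone. The sum of $\Phi$ over all projects is therefore an exact potential. It is continuous when the value functions are (Appendix~\ref{app:regular}), and any maximizer is an equilibrium.
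\qed\end{proof}

\section{Limits of Budget-Balanced Sharing}\label{sec:lower}

We now show that Corollary~\ref{cor:main} is best possible. We use only \emph{threshold projects}, whose value is $1$ if some participant submits quality at least $1$, and $0$ otherwise. Such a value function is nondecreasing and satisfies \eqref{eq:sub}. The rule may depend on the names of the participants.

\begin{theorem}\label{thm:lower}
Fix a budget-balanced local rule.
\begin{enumerate}
\item[(i)] For every $\rho>5/8$ there is a complete information game with indivisible effort, and with at most three participants per project, that has a pure Nash equilibrium of welfare less than $\rho\cdot\opt$.
\item[(ii)] If the rule pays nothing to idle participants, the same holds for every $\rho>1/2$, with no bound on the number of participants.
\end{enumerate}
If the rule is value-based, both statements also hold with divisible effort and linear quality functions.
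\end{theorem}

Consider the threshold project with participant set $T$. Write $u_i(T,S)$ for the share of $i$ when the players in $S\subseteq T$ submit $1$ and the others submit $0$. Note that $u_i(T,\emptyset)=0$. The incentive of $i$ to contribute is
\[
\Delta_i(T,S)=u_i(T,S+i)-u_i(T,S-i)\in[-1,1].
\]
A \emph{gadget} is a triple $(T,S,O)$, where $S$ and $O$ are disjoint subsets of $T$ and $\Delta_i(T,S)\ge0$ for all $i\in S$. The set $S$ will contribute at equilibrium, and $O$ will contribute in a better outcome. We write $z^+=\max(z,0)$.

\begin{lemma}\label{lem:dual}
Fix $\rho>0$, a finite set $N$ of players and an integer $c\ge1$. At least one of the following holds.
\begin{enumerate}
\item[(a)] Some game with indivisible effort and at most $c$ participants per project has a pure equilibrium of welfare less than $\rho\cdot\opt$. If the rule is value-based, so does a game with divisible effort and linear qualities.
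\item[(b)] There are numbers $\theta_i\in[\rho,1]$, $i\in N$, such that every gadget with $T\subseteq N$ and $|T|\le c$ satisfies
\begin{equation}\label{eq:dual}
\sum_{i\in S}\theta_i\Delta_i(T,S)-\sum_{i\in O}\theta_i\Delta_i(T,S)^+\ \le\ \one[S\ne\emptyset]-\rho\,\one[O\ne\emptyset].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
To each of these finitely many gadgets associate the vector $g$ with coordinates
\begin{align*}
g_0&=\rho\,\one[O\ne\emptyset]-\one[S\ne\emptyset],\\
g_i&=\Delta_i(T,S)^+\bigl(\one[i\in S]-\one[i\in O]\bigr)\quad\text{for } i\in T,
\end{align*}
and $g_i=0$ for $i\in N\setminus T$.

Suppose first that no nonnegative combination of these vectors is positive in all coordinates. By the separating hyperplane theorem there is a nonzero $\theta\ge0$ with $\theta\cdot g\le0$ for every gadget. The gadgets $(\{i\},\{i\},\emptyset)$ and $(\{i\},\emptyset,\{i\})$ give $\rho\theta_0\le\theta_i\le\theta_0$. Thus $\theta_0>0$, and scaling to $\theta_0=1$ gives (b).

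Otherwise, some combination with nonnegative integer coefficients is positive in all coordinates. Create that many threshold projects for each gadget. For a project $j$ of gadget $(T,S,O)$ and a player $i\in T$, put $p_i^j=\Delta_i(T,S)^+$, and write $p_i(A)=\sum_{j\in A}p_i^j$. Let $E_i$ be the set of projects with $i\in S$, and $O_i$ the set of those with $i\in O$. Positivity of coordinate $i$ means that $p_i(O_i)<p_i(E_i)$.

Let project $j$ cost player $i$ an effort of $p_i^j+\varepsilon$, and let his budget be the total cost of $E_i$. For small $\varepsilon>0$ the set $O_i$ is affordable. Also, since there are finitely many sets, every affordable $A$ satisfies $p_i(A)\le p_i(E_i)$.

Suppose that every player $i$ selects $E_i$. By switching to an affordable set $A$, he gains at most $p_i^j$ on each project of $A\setminus E_i$, and loses exactly $p_i^j$ on each project of $E_i\setminus A$. His net gain is at most $p_i(A)-p_i(E_i)\le0$, so this profile is an equilibrium. Positivity of coordinate $0$ says that its welfare is less than $\rho$ times that of the profile $(O_i)_{i\in N}$.

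For divisible effort, keep the budgets, and let effort $z$ on project $j$ produce quality $z/(p_i^j+\varepsilon)$. Every quality below $1$ is interchangeable with $0$, and every other quality is interchangeable with $1$. Under a value-based rule, each deviation therefore pays the same as selecting the affordable set $\{j:q_i^j\ge1\}$, and the argument is unchanged.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
(i) Fix $\rho>5/8$ and an integer $k$ so large that $\eta=3/k$ satisfies $8\rho>5+8\eta$. Apply Lemma~\ref{lem:dual} with $|N|=2k+1$ and $c=3$, and suppose that (b) holds. By the pigeonhole principle, three players have weights within $1/k$ of a common number $\theta>0$. For gadgets on these players, \eqref{eq:dual} holds with all weights replaced by $\theta$, up to an additive error $\eta$.

Let $T$ consist of two or three of these players, and let $a,b\in T$ be distinct. The gadgets $(T,\emptyset,\{a\})$ and $(T,\{a\},\{b\})$ give
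\begin{align}
\theta\,u_a(T,\{a\})&\ge\rho-\eta,\label{eq:g1}\\
\theta\,u_a(T,\{a\})-\theta\,\Delta_b(T,\{a\})^+&\le1-\rho+\eta.\label{eq:g2}
\end{align}
Together they imply $\theta\Delta_b(T,\{a\})\ge2\rho-1-2\eta>0$. So the positive part in \eqref{eq:g2} can be dropped.

Now let $T=\{a,b,d\}$ and $S=\{a,b\}$. Since $\Delta_b(T,S)=\Delta_b(T,\{a\})>0$, and likewise for $a$, the triple $(T,S,\{d\})$ is a gadget. It gives
\begin{equation}\label{eq:g3}
\theta\,\Delta_a(T,S)+\theta\,\Delta_b(T,S)-\theta\,\Delta_d(T,S)^+\le1-\rho+\eta .
\end{equation}
Hence $\theta\Delta_d(T,S)^+\ge5\rho-3-5\eta>0$, and this positive part can be dropped too.

We now use budget balance. For $T=\{a,b\}$, add \eqref{eq:g2} to the same inequality with $a$ and $b$ exchanged. The coefficient of $\theta$ is
\[
\sum_{i\in T}u_i(T,\{a\})+\sum_{i\in T}u_i(T,\{b\})-\sum_{i\in T}u_i(T,T)=1 .
\]
Therefore $\theta\le2-2\rho+2\eta$.

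For $|T|=3$, add the three instances of \eqref{eq:g3} and subtract the three instances of \eqref{eq:g1}. The coefficient of $\theta$ is
\[
\sum_{|S|=2}\sum_{i\in T}u_i(T,S)-\sum_{i\in T}u_i(T,T)-\sum_{|S|=1}\sum_{i\in T}u_i(T,S)=3-1-3=-1 .
\]
Therefore $\theta\ge6\rho-3-6\eta$. The two bounds give $8\rho\le5+8\eta$, a contradiction. So (a) holds.

(ii) Apply the lemma with $|N|=c\ge2$ and suppose that (b) holds. Some player $d$ has $u_d(N,N)\le1/c$. Let $S=N-d$. As idle participants are unpaid, the incentives $\Delta_i(N,S)=u_i(N,S)$ of the players in $S$ are nonnegative and sum to $1$, while $\Delta_d(N,S)\le1/c$. Then \eqref{eq:dual} for $(N,S,\{d\})$ gives $\rho-1/c\le1-\rho$. For $\rho>1/2$ this fails when $c$ is large.
\qed\end{proof}

\section{Withheld Value and Uniform Participation}\label{sec:exp}

The bound $5/8$ comes from a conflict between projects of different sizes. Budget balance fixes the scale of the incentives on each project, and the scale forced by two participants does not suit three. The conflict disappears if we relax budget balance or fix the size. When value is withheld, the guarantee refers to the value produced.

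\begin{theorem}\label{thm:exp}
\begin{enumerate}
\item[(i)] There is a local rule, possibly withholding value, that guarantees $1-1/e$.
\item[(ii)] There is a budget-balanced local rule that guarantees $1-1/e$ in all games whose projects have equally many participants.
\item[(iii)] In neither case can any rule guarantee a larger constant, even with divisible effort.
\end{enumerate}
\end{theorem}

We use the exponential weights of Filmus and Ward \cite{FW}. For a project with $n$ participants put
\[
z_s=\int_0^1\binom ns p^s(1-p)^{n-s}e^p\,dp,\qquad \omega_r=(n-r+1)z_{r-1}+rz_r .
\]
Then $\sum_sz_s=e-1$ and $\sum_r\omega_r=n(e-1)$. The integrand of $\omega_r$ is $e^p$ times $n\binom{n-1}{r-1}p^{r-1}(1-p)^{n-r}$, and the latter is the derivative of $\Pr[\mathrm{Bin}(n,p)\ge r]$. Integration by parts gives
\begin{equation}\label{eq:omega}
\omega_r+\sum_{s\ge r}z_s=e\qquad(1\le r\le n).
\end{equation}
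In particular, $\omega_r$ increases with $r$.

\begin{proof}
Apply Lemma~\ref{lem:dev} with $y_s=\beta z_s$ and $W_r=\beta\omega_r$, where $\beta>0$. By \eqref{eq:omega} and \eqref{eq:D}, the payments $\phi_i$ satisfy \eqref{eq:smooth} with $\lambda=\beta(e-1)$ and $1+\mu=\beta e$. By Lemma~\ref{lem:ext}, they guarantee $1-1/e$ provided that all projects use the same $\beta$.

(i) Take $\beta=1/(e-1)$ and $u_i=\phi_i$. The weights $W_r$ increase and have average $1$. So \eqref{eq:abel} gives $\sum_iu_i=\sum_rW_rD_r\le v$.

(ii) Take $\beta=1/\omega_n$, which is the same for all projects, and use \eqref{eq:rule} with $\kappa=0$. Since $W_n=1$, the rule is budget-balanced, by the computation in the proof of Theorem~\ref{thm:main}. Since $W_r\le W_n$, the rebates are nonnegative.

(iii) We adapt an example of Fujii \cite[Section 3.1]{Fujii}. There are $n$ players with unit budgets, and $n$ threshold projects in which everyone participates. Independently for each player and project, quality equals effort with probability $p=2\ln n/n$, and equals half the effort otherwise. A player can thus reach the threshold on at most one project, and only on one of the first kind.

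A random bipartite graph with $n$ vertices on each side and edge probability $p$ has a perfect matching with probability tending to $1$ \cite{ER}. Hence $\E[\opt]=(1-o(1))n$. Now fix any profile of strategies, and let $\pi_{ij}$ be the probability that $i$ reaches the threshold on $j$. Then $\pi_{ij}\le p$ and $\sum_j\pi_{ij}\le1$. By independence and Jensen's inequality, the expected value is
\[
\sum_j\Bigl(1-\prod_i(1-\pi_{ij})\Bigr)\le\sum_j\Bigl(1-e^{-\sum_i\pi_{ij}/(1-p)}\Bigr)\le n\bigl(1-e^{-1/(1-p)}\bigr).
\]
So no strategy profile, and in particular no Bayes-Nash equilibrium, exceeds a fraction $1-1/e+o(1)$ of the optimum.
\qed\end{proof}

\section{Conclusion and Future Work}

We determined the best efficiency that local sharing can guarantee for submodular projects. It is $1/2$ if the whole value must go to those who contribute, $5/8$ if it must go to the participants, and $1-1/e$ if some of it may be withheld.

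One case is not settled by our results. With divisible effort, a rule that is not value-based could treat worthless submissions as messages. Theorem~\ref{thm:lower} does not cover such rules, and for them we know only that the best budget-balanced guarantee lies between $5/8$ and $1-1/e$. It would also be interesting to find the optimal rule when effort is limited by convex costs instead of budgets.

\appendix

\section{Proof of Lemma~\ref{lem:estimate}}\label{app:estimate}

We first treat three players, and then average over all triples.

\subsection{A Common Scale for Three Players}

Let $f$ be a value function on $\R_+^3$, and let $\alpha_i(z)=f(ze_i)$. By \eqref{eq:sub}, raising coordinate $i$ from $z'$ to $z$ raises $f$ by at most $\alpha_i(z)-\alpha_i(z')$. Hence
\begin{equation}\label{eq:lip}
f(x)\le f(x\vee x')\le f(x')+\sum_i\bigl(\alpha_i(x_i)-\alpha_i(x'_i)\bigr)^+ .
\end{equation}
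To compare the submissions of different players, we measure each by its stand-alone value. For $a\in\R_+^3$ define
\begin{equation}\label{eq:F}
F(a)=\inf_{z\in\R_+^3}H(a,z),\qquad H(a,z)=f(z)+\sum_i\bigl(a_i-\alpha_i(z_i)\bigr)^+ .
\end{equation}
The function $F$ is nondecreasing and $1$-Lipschitz in each coordinate, and $0\le F(a)\le a_1+a_2+a_3$. By \eqref{eq:lip}, we have $F(a)=f(x)$ whenever $a_i=\alpha_i(x_i)$ for all $i$.

Moreover, $F$ is submodular, by the standard argument for partial minimization \cite{Topkis}. The map $(b,b')\mapsto(b-b')^+$ is submodular and each $\alpha_i$ is nondecreasing, so $H$ is submodular in $(a,z)$. Thus
\begin{align*}
F(a\vee a')+F(a\wedge a')&\le H(a\vee a',z\vee z')+H(a\wedge a',z\wedge z')\\
&\le H(a,z)+H(a',z'),
\end{align*}
and we take the infimum over $z$ and $z'$.

\subsection{An Intermediate Lemma}

\begin{lemma}\label{lem:three}
There are functions $g_1(a_2,a_3)$, $g_2(a_1,a_3)$ and $g_3(a_1,a_2)$, each at most $5/6$ times the sum of its two arguments, such that for all $a\in\R_+^3$,
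\[
0\le g_1+g_2+g_3-F(a)\le\tfrac15(a_1+a_2+a_3).
\]
\end{lemma}
\begin{proof}
For $\tau\ge0$ define
\[
J_1^\tau=F(a_1,a_2,\tau)+F(a_1,\tau,a_3)-F(a_1,\tau,\tau)-F(a_1,a_2,a_3),
\]
and define $J_2^\tau$ and $J_3^\tau$ symmetrically. We can write
\[
J_1^\tau=\bigl[F(a_1,a_2,\tau)-F(a_1,\tau,\tau)\bigr]-\bigl[F(a_1,a_2,a_3)-F(a_1,\tau,a_3)\bigr].
\]
Both brackets lie between $0$ and $a_2-\tau$. Together with the symmetric statement for $a_3$, this gives
\[
|J_1^\tau|\le\min\bigl(|a_2-\tau|,\,|a_3-\tau|\bigr).
\]
By submodularity, $J_1^\tau\ge0$ if $a_2$ and $a_3$ lie on the same side of $\tau$, and $J_1^\tau\le0$ if they lie on opposite sides.

Let $b_1\ge b_2\ge b_3$ be the coordinates of $a$ in decreasing order. Taking $\tau=0$ gives
\[
0\le\sum_iJ_i^0\le b_2+2b_3 .
\]
Next take $\tau=a_i$ in $J_i^\tau$. For the largest coordinate, $J_i^{a_i}$ lies in $[0,b_1-b_2]$. For the smallest, it lies in $[0,b_2-b_3]$. For the middle one, it lies in $[-(b_1-b_3)/2,\,0]$. Hence
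\[
-\tfrac12(b_1-b_3)\le\sum_iJ_i^{a_i}\le b_1-b_3 .
\]
It follows that
\[
K=\tfrac15\sum_iJ_i^0+\tfrac2{15}\sum_iJ_i^{a_i}+\tfrac1{15}(b_1-b_3)
\]
satisfies $0\le K\le\frac15(b_2+2b_3)+\frac15(b_1-b_3)=\frac15(a_1+a_2+a_3)$.

The six terms $-F(a_1,a_2,a_3)$ in $K$ have total weight $\frac35+\frac25=1$. Also $b_1-b_3=\frac12\sum_{i<k}|a_i-a_k|$. Therefore $K+F(a)=g_1+g_2+g_3$, where
\begin{align*}
g_3(a_1,a_2)={}&\tfrac25F(a_1,a_2,0)+\tfrac2{15}\bigl[F(a_1,a_2,a_1)+F(a_1,a_2,a_2)\bigr]\\
&+\tfrac1{30}|a_1-a_2|-\tfrac12(\psi_1+\psi_2),\\
\psi_i={}&\tfrac15F(a_ie_i)+\tfrac2{15}F(a_i,a_i,a_i)\ \ge0,
\end{align*}
and $g_1,g_2$ are defined symmetrically. Since $F$ is at most the sum of its arguments, $g_3\le(\frac25+\frac25+\frac1{30})(a_1+a_2)=\frac56(a_1+a_2)$.
\qed\end{proof}

\subsection{Averaging over Triples}

Let $T\subseteq[n]$ be a triple and $U=[n]\setminus T$. Given $x$, the function $f(z)=v(z,x_U)-v(x_U)$ is a value function of the three players in $T$. Apply Lemma~\ref{lem:three} to it at the point with coordinates
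\[
a_{T,i}=v(x_{U+i})-v(x_U),\qquad i\in T .
\]
At this point $F$ equals $v(x)-v(x_U)$. We obtain quantities $g_{T,i}$, for $i\in T$, such that $g_{T,i}$ does not depend on $x_i$. Define
\[
G_i(x_{-i})=\avg_{T\ni i}\bigl[v(x_U)+3g_{T,i}\bigr].
\]
Then
\[
R(x)=\avg_T\Bigl[v(x_U)+\sum_{i\in T}g_{T,i}-v(x)\Bigr].
\]
By Lemma~\ref{lem:three}, each bracket lies between $0$ and $\frac15\sum_{i\in T}a_{T,i}$. The average of $a_{T,i}$ over all $T$ and $i\in T$ is $V_{n-2}-V_{n-3}=D_{n-2}$. Hence $0\le R\le\frac35D_{n-2}$.

Now fix $i$ and average over $T\ni i$. The average of $v(x_U)$ is $V_{n-3}^{-i}$, and the average of $\sum_{k\in T-i}a_{T,k}$ is $2D_{n-2}^{-i}$. Hence
\[
G_i\le V^{-i}_{n-3}+3\cdot\tfrac56\cdot2D^{-i}_{n-2}=V^{-i}_{n-3}+5D^{-i}_{n-2}.
\]
This proves Lemma~\ref{lem:estimate}.\qed

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

\subsection{At Most Nine Participants}

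Table~\ref{tab:weights} lists the weights, together with the quantities needed to check \eqref{eq:w1}--\eqref{eq:w3}. All entries are exact.

\begin{table}[ht]
\centering\small
\caption{Weights for $n\le9$. The entries for $\kappa$, $y$, $P$, $L$ and $\sigma=y_{n-1}+ny_n$ are multiplied by $d$. In these units the conditions read $\sum_sy_s=5d/6$, $\sigma\le d+\kappa$, $y_n+\kappa\le d/3$, $P_k\le kd/2$ and $L_k\le kd$.}
\label{tab:weights}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{rrrrcl}
\hline
$n$&$d$&$\kappa$&$\sigma$&&$(y_0,\dots,y_n)$, $(P_1,\dots,P_{n-1})$, $(L_1,\dots,L_{n-1})$\\
\hline
1&6&0&5&$y$&5, 0\\
\hline
2&6&0&6&$y$&1, 2, 2\\
&&&&$P$&3\\
&&&&$L$&4\\
\hline
3&6&0&6&$y$&0, 3, 0, 2\\
&&&&$P$&3, 6\\
&&&&$L$&3, 9\\
\hline
4&18&0&18&$y$&3, 0, 6, 2, 4\\
&&&&$P$&9, 18, 27\\
&&&&$L$&12, 24, 42\\
\hline
5&156&20&176&$y$&12, 30, 0, 36, 21, 31\\
&&&&$P$&78, 156, 234, 312\\
&&&&$L$&90, 210, 398, 554\\
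\hline
6&600&90&687&$y$&54, 30, 117, 11, 106, 81, 101\\
&&&&$P$&300, 600, 900, 1199, 1498\\
&&&&$L$&354, 738, 1239, 2056, 2673\\
\hline
7&600&100&688&$y$&40, 60, 20, 106, 26, 82, 79, 87\\
&&&&$P$&300, 600, 898, 1200, 1496, 1800\\
&&&&$L$&340, 740, 1158, 1686, 2574, 3212\\
\hline
8&600&100&684&$y$&37, 41, 45, 51, 55, 61, 58, 76, 76\\
&&&&$P$&300, 599, 899, 1200, 1496, 1797, 2097\\
&&&&$L$&337, 714, 1137, 1612, 2137, 3068, 3716\\
\hline
9&600&100&673&$y$&33, 36, 40, 43, 48, 52, 57, 54, 70, 67\\
&&&&$P$&300, 599, 899, 1197, 1497, 1795, 2095, 2400\\
&&&&$L$&333, 701, 1110, 1560, 2060, 2610, 3559, 4227\\
\hline
\end{tabular}
\end{table}

\subsection{At Least Ten Participants}

Let $z_s$ and $\omega_r$ be as in Section~\ref{sec:exp}. Set $\kappa=0$ and
\[
\beta=\frac{5n/6-1}{n(e-1)-\omega_n},\qquad y_s=\beta z_s\quad(s<n),\qquad y_n=\frac{1-y_{n-1}}n .
\]
The denominator of $\beta$ is $\sum_{r<n}\omega_r$, so $\beta>0$.

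We claim that $\beta\le1/2$, which is equivalent to $\omega_n-2\le n(e-8/3)$. Jensen's inequality for the density $(n+1)p^n$ gives
\[
z_n\ge\frac{e^{1-1/(n+2)}}{n+1}\ge\frac{e}{n+2}.
\]
Since $\omega_n=e-z_n$, it suffices to show that
\[
e-2-\frac e{n+2}\ \le\ n\Bigl(e-\frac83\Bigr).
\]
For $n=10$ the left side is below $0.50$ and the right side is above $0.51$. Each further increment of $n$ raises the left side by less than $0.02$ and the right side by more than $0.05$. This proves the claim.

It follows that $y_{n-1}\le\beta(e-1)<1$, so $0\le y_n\le1/n\le1/3$. The numbers $W_r=(n-r+1)y_{r-1}+ry_r$ equal $\beta\omega_r$ for $r<n$, and $W_n=1$. Hence
\[
n\sum_sy_s=\sum_rW_r=\beta\bigl(n(e-1)-\omega_n\bigr)+1=\tfrac56n ,
\]
which establishes \eqref{eq:w1}.

For $r<n$, identity \eqref{eq:omega} gives $\omega_r=1+\sum_{s<r}z_s$, and so
\[
W_r+Y_r=\beta\omega_r+\tfrac56-\beta\sum_{s<r}z_s=\tfrac56+\beta .
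\]
By \eqref{eq:sums} we get $P_k=\beta k\le k/2$, which is \eqref{eq:w2}. Finally, $W_1,\dots,W_{n-1}$ increase and have average $(5n/6-1)/(n-1)<1$. Thus $L_k=\sum_{r\le k}W_r\le k$, which is \eqref{eq:w3}.\qed

\section{Regularity of the Rule}\label{app:regular}

Consider the pseudometric
\[
\delta(x,x')=\sum_i\bigl|v(x_ie_i)-v(x'_ie_i)\bigr| .
\]
The argument for \eqref{eq:lip} shows that every function $x\mapsto v(x_S)$ is $1$-Lipschitz with respect to $\delta$. Each value of $F$ used in $g_{T,i}$ is, by \eqref{eq:F}, an infimum over $z$ of functions of $x$ that are $\delta$-Lipschitz with a constant independent of $z$. It is therefore $\delta$-Lipschitz too. Hence $R$ and all the shares in \eqref{eq:rule} are $\delta$-Lipschitz.

In other words, they are Lipschitz functions of the stand-alone values $v(x_ie_i)$, each of which is monotone in $x_i$. So they are Borel measurable, and they are continuous whenever $v$ is. Interchangeable qualities have the same stand-alone value, so the rule is value-based.

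\end{document}
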